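\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FC}{\mathcal{C}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\MB}{\overline{\mathcal{M}}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ot}{\otimes}
\newcommand{\ed}{\mathbin{\text{---}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rad}{rad}
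\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Ver}{Ver}

\title{Classification of finite type tensor quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Heng classified the quivers of finite representation type whose arrows are labelled by objects of a fusion category and whose representations lie in a semisimple module category. We remove both semisimplicity hypotheses. The labels may lie in any finite tensor category, in any characteristic, and the representations in any finite module category. The Coxeter--Dynkin condition remains necessary but is no longer sufficient. Outside the classical types $A_1$ and $A_2$, we prove that finite type holds exactly when the module category is serial and the unfolded quiver, weighted by Loewy lengths, has all its components in a list with six entries. Three of the entries cannot occur over a fusion category.
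\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tensor quivers}

By Gabriel's theorem \cite{Gab72}, a connected quiver has finitely many indecomposable representations exactly when it is of type $ADE$. Building on \cite{Hen}, Elias and Heng \cite{EH} label each arrow $e$ of a quiver $Q$ by an object $\Pi_e$ of a fusion category $\FC$. A representation in a module category $\MC$ consists of objects $X_v\in\MC$ at the vertices and morphisms $\Pi_e\ot X_{s(e)}\to X_{t(e)}$ along the arrows. Their main theorem concerns semisimple $\MC$. It says that the category $\Rep_\MC(Q)$ of representations has \emph{finite type}, meaning finitely many indecomposables up to isomorphism, exactly when a Coxeter graph $\Gamma_Q$ defines a finite Coxeter group. The edge $e$ of $\Gamma_Q$ has label $m_e$ if $\FPdim(\Pi_e)=2\cos(\pi/m_e)$, and label $\infty$ if $\FPdim(\Pi_e)\ge2$.

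The definitions make sense for any finite tensor category $\FC$ and any finite module category $\MC$, a generality that \cite[\S2.1]{EH} mentions and leaves aside. We then call $Q$ a \emph{tensor quiver}. This paper decides when $\Rep_\MC(Q)$ has finite type in that generality.

\subsection{Classification result}

The \emph{unfolded quiver} $\check Q_\MC$ has a vertex $(v,S)$ for each vertex $v$ of $Q$ and each simple object $S$ of $\MC$. An arrow $e$ of $Q$ contributes $\dim\Hom(\Pi_e\ot S,T)$ arrows from $(s(e),S)$ to $(t(e),T)$. We give $(v,S)$ a \emph{weight}, namely the Loewy length of the block of $\MC$ containing $S$. We call $\MC$ \emph{serial} if its indecomposable projective and injective objects are uniserial. A connected $Q$ is \emph{of Coxeter--Dynkin type} if it has no loops or oriented cycles and $\Gamma_Q$ defines a finite Coxeter group.

\begin{thmx}[= Proposition \ref{prop:CD} and Theorem \ref{thm:main}]\label{thm:A}
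Let $Q$ be a connected tensor quiver over a finite tensor category $\FC$, and let $\MC\ne0$ be a finite module category over $\FC$. If $\Rep_\MC(Q)$ has finite type, then $Q$ is of Coxeter--Dynkin type.

Suppose that $Q$ is of Coxeter--Dynkin type with Coxeter number $h\ge4$. Then $\Rep_\MC(Q)$ has finite type if and only if $\MC$ is serial and every connected component of $\check Q_\MC$ appears in Table \ref{table} for this value of $h$.
\end{thmx}

\begin{table}[ht]
\begin{tabular}{ccl}
row & $h$ & component and weights (any orientation)\\ \hline
(1) & any & an $ADE$ diagram with Coxeter number $h$, all weights $1$\\
(2) & $4$ & $2\ed2\ed2$\\
(3) & $5$ & $2\ed2\ed2\ed2$, each block being that of the quiver $\bullet\to\bullet$\\
(4) & $2n$ & $2\ed1\ed\cdots\ed1$, with $n\ge2$ vertices\\
(5) & $6$ & $2\ed2\ed1$\\
(6) & $6$ & $3\ed1$
\end{tabular}
\medskip
\caption{The components allowed in finite type.}\label{table}
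\end{table}

The two types with $h<4$ do not involve $\FC$. In type $A_1$ we have $\Rep_\MC(Q)=\MC$. In type $A_2$ the label is invertible, so $\Rep_\MC(Q)$ is the category of morphisms of $\MC$; when this has finite type is determined in \cite{LS}.

For semisimple $\MC$ only row (1) occurs, and we recover the theorem of Elias and Heng. For most Coxeter graphs, their semisimplicity hypothesis turns out to be a consequence of finite type.

\begin{corx}\label{cor:B}
Let $Q$ be of Coxeter--Dynkin type with Coxeter number $h$.
\begin{enumerate}
\item If $\Gamma_Q$ is not one of $A_1,\dots,A_4$, $B_3$, $I_2(5)$, $I_2(2n)$, then $\Rep_\MC(Q)$ has finite type if and only if $\MC$ is semisimple.
\item If $\FC$ is a fusion category and $h\ge4$, then $\Rep_\MC(Q)$ has finite type in exactly the following cases: $\MC$ is semisimple; $h=4$ and $\MC$ is serial of Loewy length $2$; $h=5$ and each non-simple block of $\MC$ is that of the quiver $\bullet\to\bullet$.
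\end{enumerate}
\end{corx}

Every row of the table occurs, as we show in \S\ref{ss:examples}. Row (4) is realized there for $n=2,3$. We do not determine for which larger $n$ it is realized; the criterion does not depend on this.

\subsection{Proof strategy and unfolding}

Without semisimplicity, $\Rep_\MC(Q)$ is no longer the category of representations of $\check Q_\MC$. It is the module category of an algebra with additional arrows coming from extensions in $\MC$. On a block where the labels preserve semisimple objects, this algebra is close to a tensor product, and we obtain rows (1)--(3).

The main work concerns the other blocks, and takes place in rank two. We first assume that $\MC$ is exact and pass to the universal cover. There, orbit counting and the inequality $\FPdim(\Pi)<2$ force every indecomposable projective to have length at most three. This leads to rows (4)--(6). For general $\MC$, we then show that the relevant exact subcategory must split off as a direct summand.

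\subsection{Relation to previous work}

\begin{itemize}
\item \emph{Fusion categories.} Unfolding comes from \cite{Hen,EH}. Heng and Stroi\'nski \cite{HS} develop species and hereditary algebras in fusion categories, and apply the theorem of \cite{EH} there.
\item \emph{Relative finiteness.} Coulembier and Heng \cite{CH} study a relative notion of representation-finiteness for module categories over finite tensor categories, which can hold when there are infinitely many indecomposables. They also realize certain Geiss--Leclerc--Schr\"oer algebras through species in tensor categories. We count all indecomposables.
\item \emph{Tensor products of algebras.} For $\FC=\mathrm{Vec}$ the question concerns algebras $\Bbbk Q\ot\Lambda$, and its answer is known; see \cite{Les,LS,MW,Wan}. We use a few cases of it.
\item \emph{Geiss--Leclerc--Schr\"oer algebras.} Rows (4)--(6) correspond to representation-finite algebras from \cite{GLS}, whose classification we use. What is new here is that these algebras and their coverings account for all the remaining blocks of finite type.
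\item \emph{Tools.} We rely on results of Coulembier--Etingof \cite{CE} and Coulembier--Stroi\'nski--Zorman \cite{CSZ}, and on the covering theory of Bongartz--Gabriel \cite{BG,Gab81}. The orbit counts follow Tits' argument, and the posets in Lemma \ref{lem:tests} are two of Kleiner's critical posets \cite{Kle}.
\end{itemize}

\section{Definitions and basic results}

\subsection{Tensor quivers}

The field $\Bbbk$ is algebraically closed of any characteristic. Finite tensor categories and their module categories are as in \cite{EGNO}; actions are bilinear and exact in each variable. Labels are nonzero, and parallel arrows are merged by taking the direct sum of their labels.

We write $F_e=\Pi_e\ot-$, let $G_e$ be its right adjoint, and put $\lambda_e=\FPdim(\Pi_e)$. All iterated adjoints of $F_e$ are given by duals of $\Pi_e$, so they are exact and faithful. In particular, $F_e$ and $G_e$ preserve both projectives and injectives. If $\lambda_e<2$, then $\lambda_e=2\cos(\pi/m_e)$ for an integer $m_e\ge3$ by \cite{CE}, so $\Gamma_Q$ is defined. We have $\lambda_e=1$ exactly when $\Pi_e$ is invertible. A quiver of Coxeter--Dynkin type is a tree with at most one non-invertible label.

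We write $\ell(X)$ for the length of $X$ and $\langle X,Y\rangle$ for $\dim\Hom(X,Y)$. The projective cover and injective hull of a simple object $S$ are $P_S$ and $I_S$. The symbol $[S_1,\dots,S_n]$ denotes a uniserial object with these factors, listed from the top. A category is \emph{self-injective} if its projectives and injectives coincide.

\subsection{The exact part of a module category}

Write $\MC$ as the category of right modules over an algebra $A\in\FC$ \cite[\S7.10]{EGNO}. By the main theorem of \cite{CSZ}, $A$ has a largest nilpotent ideal $J$, and the category $\MB$ of $A/J$-modules is an exact module category. It is a full subcategory of $\MC$, closed under subquotients and the action of $\FC$, and it contains every simple object.

We use the following facts from \cite[\S\S7.6--7.7]{EGNO}. The category $\MB$ is self-injective, and is a direct sum of indecomposable exact module categories $\MB_i$. For simple $S,T\in\MB_i$, the object $T$ is a subquotient of some $X\ot S$. Every module functor out of an exact module category is exact.

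\begin{lem}\label{lem:d}
There is a function $d$ on the objects of $\MC$, additive on exact sequences and positive on nonzero objects, such that $d(X\ot Y)=\FPdim(X)d(Y)$. It has the following properties.
\begin{enumerate}
\item On $\MB_i$, every non-negative additive function satisfying this identity is a multiple of $d$.
\item On $\MB_i$ we have $d=\langle r_i,-\rangle$, where $r_i$ is a positive real combination of classes of projectives of $\MB_i$ with $X\ot r_i=\FPdim(X)r_i$.
\item If $P$ is an indecomposable projective of $\MB$, then $d(\tp P)=d(\soc P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r_i$ be the result of acting on a simple object of $\MB_i$ by the regular element $\sum_L\FPdim(L)[P_L]$ of $\FC$. It satisfies the identity in (2) by \cite[\S6.1]{EGNO}. Define $d$ by (2), and extend it additively to $\MC$. The sum of the simple objects of $\FC$ acts on the Grothendieck group of $\MB_i$ by a strictly positive matrix. The Perron--Frobenius theorem therefore gives positivity and (1).

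The Nakayama functor $\nu$ of $\MB_i$ is an autoequivalence. Adjunction gives $\nu(X\ot Y)\cong X'\ot\nu Y$, where $X'$ is a double dual of $X$. So $d\circ\nu$ is a multiple of $d$, and it equals $d$ because $\nu$ permutes the simple objects. Finally, $\nu(\soc P)\cong\tp P$.
\end{proof}

\subsection{Counting orbits}

Suppose that an algebraic group has finitely many orbits on a nonempty open subset of a vector space, and that a one-dimensional subgroup acts trivially. Then the space has smaller dimension than the group. We combine this observation with the following lemma.

\begin{lem}\label{lem:real}
An integral quadratic form that is positive on $\ZZ_{\ge0}^n\setminus\{0\}$ is positive on $\RR_{\ge0}^n\setminus\{0\}$.
\end{lem}

\begin{proof}
It is non-negative on $\RR_{\ge0}^n$ by continuity. If it vanishes at $x\ne0$, restrict it to the support of $x$. Then $x$ is an interior minimum, so it lies in the radical of the restricted form. This radical is a rational subspace, and thus contains a positive integer vector, a contradiction.
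\end{proof}

\begin{prop}\label{prop:CD}
If $Q$ is connected, $\MC\neq0$ and $\Rep_\MC(Q)$ has finite type, then $Q$ is of Coxeter--Dynkin type.
\end{prop}

\begin{proof}
Take projectives $X_v$ of $\MB_i$, not all zero. The group $\prod_v\Aut X_v$ has finitely many orbits on $\bigoplus_e\Hom(F_eX_{s(e)},X_{t(e)})$, so
\[\sum_v\langle X_v,X_v\rangle-\sum_e\langle F_eX_{s(e)},X_{t(e)}\rangle>0.\]
By Lemma \ref{lem:real} we may substitute $X_v=x_vr_i$ with real $x_v\ge0$. Hence $\sum x_v^2-\sum\lambda_ex_{s(e)}x_{t(e)}$ is positive on nonzero non-negative vectors. This excludes loops, oriented cycles and labels with $\lambda_e\ge2$. The mixed terms have non-positive coefficients, so the form is positive definite. It is the form of the Coxeter graph $\Gamma_Q$.
\end{proof}

\subsection{Results on finite-dimensional algebras}

We quote four results. Let $N(n)$ be the path algebra of the linearly oriented quiver $A_n$ modulo the square of its radical.

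\begin{enumerate}
\item[(R1)] The separated quiver of a representation-finite algebra is a union of Dynkin quivers \cite{Gab72}.
\item[(R2)] A $\ZZ$-graded finite-dimensional algebra is representation-finite if and only if the associated $\ZZ$-cover is locally representation-finite \cite[\S3]{Gab81}.
\item[(R3)] Let $\Delta,\Delta'$ be Dynkin quivers with any orientations. The algebra $\Bbbk\Delta\ot N(2)$ is representation-finite exactly when $\Delta$ has type $A_n$ with $n\le4$. The algebra $\Bbbk\Delta\ot N(3)$ is representation-infinite if $\Delta$ has type $A_4$. The algebra $\Bbbk\Delta\ot\Bbbk\Delta'$ is representation-infinite if both quivers have type $A_3$. See \cite[\S3]{MW}.
\end{enumerate}

For the fourth, let $\Delta$ be an oriented path with weights $w$ equal to $(2,2,2)$, $(3,1)$, $(2,1,\dots,1)$, $(2,\dots,2,1)$ or $(2,2,1,1)$. Add a loop $\epsilon_x$ at each vertex of weight greater than one. Impose $\epsilon_x^{w(x)}=0$, and $\epsilon_ya=a\epsilon_x$ for each arrow $a\colon x\to y$ between vertices of weight $2$. Call the resulting algebra $H(\Delta)$, graded by the number of loops. These are the algebras of \cite{GLS} of type $A_3$ with symmetrizer $2$, and of types $G_2$, $C_n$, $B_n$, $F_4$ with minimal symmetrizer.

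\begin{enumerate}
\item[(R4)] Among these, $H(\Delta)$ is representation-finite exactly when $\Delta$ appears in row (2), (4), (5) or (6) of Table \ref{table} \cite[Proposition 13.1]{GLS}.
\end{enumerate}

\section{Unfolding}

From now on $Q$ is of Coxeter--Dynkin type with Coxeter number $h\ge4$.

\subsection{The algebra of a tensor quiver}

Write $\MC$ as the category of modules over a basic algebra $\Lambda$ with radical $\rr$. Then $F_e=B_e\ot_\Lambda-$ for a bimodule $B_e$ that is projective on both sides. Take one copy of $\Lambda$ for each vertex of $Q$, and let $R$ be the tensor algebra of $\bigoplus B_e$ over their product. Then $\Rep_\MC(Q)$ is the category of $R$-modules.

The quiver of $R$ has the same vertices as $\check Q_\MC$. Its \emph{horizontal} arrows are those of $\check Q_\MC$, and its \emph{vertical} arrows are those of the copies of $\Lambda$. A block of $R$ is built from blocks of these copies, which we call its \emph{vertical blocks}. Neighbours and components always refer to $\check Q_\MC$. If a vertical block is serial, each of its vertices $x$ starts at most one vertical arrow. We denote this arrow by $\alpha_x\colon x\to\sigma x$. The partially defined map $\sigma$ is injective.

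\begin{defn}
A vertex $(v,S)$ is \emph{plain} if $F_eS$ is semisimple whenever $s(e)=v$, and $G_eS$ is semisimple whenever $t(e)=v$. A block of $R$ is \emph{plain} if all its vertices are.
\end{defn}

On a plain block we have $\rr B_e=B_e\rr$. Indeed, the condition on $F_e$ gives $\rr B_e\subseteq B_e\rr$, and the condition on $G_e$ gives the reverse inclusion.

Let $\xi$ be a positive eigenvector of the adjacency matrix of $Q$ with edge weights $\lambda_e$. Its eigenvalue is $2\cos(\pi/h)$. For $x=(v,S)$ put $d(x)=d(S)$ and $\delta(x)=\xi_vd(S)$.

\begin{lem}\label{lem:ADE}
Every component of $\check Q_\MC$ is an $ADE$ quiver with Coxeter number at most $h$. Equality holds exactly when all its vertices are plain.
\end{lem}

\begin{proof}
We have $d(\tp F_eS)\le\lambda_ed(S)$ and $d(\soc G_eS)\le\lambda_ed(S)$. Hence the sum of $\delta$ over the neighbours of $x$, counted with multiplicity, is at most $2\cos(\pi/h)\delta(x)$. Equality holds exactly when $x$ is plain. Apply the Perron--Frobenius theorem.
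\end{proof}

\subsection{Commutative squares}

\begin{lem}\label{lem:squares}
Choose products of serial vertical blocks at $s(e)$ and at $t(e)$. Let $B$ be the part of $B_e$ between them, and suppose that $\rr B=B\rr$. Let $a\colon x\to y$ be a horizontal arrow in $B$. Then $\sigma x$ is defined if and only if $\sigma y$ is, and in that case there is an arrow $\sigma a\colon\sigma x\to\sigma y$. The same holds for $\sigma^{-1}$. Modulo $\rr^2$, the bimodule $B$ is presented by its arrows and relations
\[\alpha_y\,a=c_a\,(\sigma a)\,\alpha_x,\qquad c_a\in\Bbbk^\times.\]
\end{lem}

\begin{proof}
The vertex $\sigma x$ is undefined exactly when the simple object $x$ is projective, and $\sigma^{-1}x$ is undefined exactly when it is injective. The functors defined by $B$ preserve semisimple, projective and injective objects. This proves the statements about where $\sigma^{\pm1}$ is defined.

As $B$ is projective on both sides, $\rr B/\rr^2B=B\rr/B\rr^2$ has two bases. One consists of the paths formed by a horizontal arrow followed by a vertical one. The other consists of the paths in the opposite order. By Lemma \ref{lem:ADE}, each basis has at most one element with given endpoints. Comparing the bases gives the arrows $\sigma^{\pm1}a$ and the relations. Counting dimensions shows that there are no others.
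\end{proof}

\begin{prop}\label{prop:plainmodel}
Let $R'$ be a plain block with serial vertical blocks. Its components are all isomorphic to one quiver $\Delta$, and its vertical blocks are either all simple or all non-simple. The quotient of $R'$ by the ideal generated by $\rr^2$ is representation-finite in exactly the following cases: the vertical blocks are simple; $\Delta$ has type $A_3$; $\Delta$ has type $A_4$ and all vertical blocks are $N(2)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:squares}, $\sigma$ maps components isomorphically onto components. Since $R'$ is connected, they form a single chain or cycle. Grade the quotient by the number of vertical arrows. In its $\ZZ$-cover we can make all $c_a$ equal to $1$ by rescaling vertical arrows, because $\Delta$ is a tree.

For a chain of $n$ components, each connected component of the cover is therefore $\Bbbk\Delta\ot N(n)$. For a cycle, it is the $\ZZ$-cover of $\Bbbk\Delta\ot\Bbbk[\epsilon]/(\epsilon^2)$, which contains every $\Bbbk\Delta\ot N(n)$ as a convex subcategory. Since $\Delta$ has Coxeter number $h\ge4$, the claim follows from (R2)--(R4).
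\end{proof}

\subsection{Blocks with two weights}

In the next lemma, $F=F_e$ and $G=G_e$ act on $\MB$, and $\lambda=\lambda_e$.

\begin{lem}\label{lem:noproj}
If a simple object $T$ lies in a non-simple block of $\MB$, then $GT$ has no non-simple indecomposable projective summand. The same holds for $FT$.
\end{lem}

\begin{proof}
Suppose that $I_S$ is such a summand of $GT$. The surjection $GP_T\to GT\to I_S$ splits, so the inclusion of $S$ in $GT$ lifts to $GP_T$. By adjunction, $FS$ surjects onto $P_T$. Lemma \ref{lem:d}(3) now gives
\[\lambda d(T)\ge d(I_S)\ge2d(S),\qquad\lambda d(S)\ge d(P_T)\ge2d(T).\]
This contradicts $\lambda<2$. The second statement is dual.
\end{proof}

\begin{prop}\label{prop:mixed}
Let $R'$ be a block whose vertical blocks are serial, lie in $\MB$, and have weight at most $2$. If only one weight occurs, then $R'$ is plain.

If both occur, then all components in $R'$ are isomorphic to one weighted path $\Delta$. Its weights are $(2,1,\dots,1)$ or $(2,\dots,2,1)$ with $h/2$ vertices, or $(2,2,1,1)$ with $h=12$. Moreover, $R'$ is representation-finite if and only if $H(\Delta)$ is.
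\end{prop}

\begin{proof}
By Lemma \ref{lem:noproj}, vertices of weight $2$ are plain. If $x$ has weight $1$, its image under $F_e$ or $G_e$ is the sum of the projective covers or injective hulls of its neighbours over $e$. This proves the first statement. For each arrow $e$ at the vertex of $Q$ below $x$, it also gives
\begin{equation}\label{eq:eigen}
\lambda_e\,d(x)=\sum_y m_{xy}\,d(y).
\end{equation}
The sum runs over the neighbours of $x$ over $e$. Here $m_{xy}=2$ if $x$ has weight $1$ and $y$ has weight $2$, and $m_{xy}=1$ otherwise.

If both weights occur, they occur in a single component $\Delta$. On $\Delta$, the function $\delta$ is a positive eigenvector of $(m_{xy})$ with eigenvalue $2\cos(\pi/h)<2$. So $2\,\mathrm{Id}-(m_{xy})$ is a Cartan matrix of finite type \cite[Theorem 4.3]{Kac}, with Coxeter number $h$. Its double edges are the edges at which the weight changes. Hence it has type $B_n$, $C_n$ or $F_4$, and $\Delta$ is as stated.

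The vertical blocks of weight $2$ are self-injective, so $\sigma$ permutes their vertices. By Lemmas \ref{lem:squares} and \ref{lem:d}(3), it preserves the horizontal arrows between them and the function $d$. Starting from the vertices of weight $2$ in $\Delta$, the equations \eqref{eq:eigen} determine the rest of the path one vertex at a time: whether there is a next vertex, over which arrow of $Q$ it lies, and its value of $d$. Thus $\sigma$ extends to an isomorphism from $\Delta$ onto another component. As $R'$ is connected, iterating reaches every component.

Between blocks of weight $2$, the bimodules $B_e$ are presented by Lemma \ref{lem:squares}. Between a block of weight $2$ and a simple block, they are projective modules generated by the horizontal arrows, with no further relations. Grade $R'$ by the number of vertical arrows, and rescale as in the previous proof. Each connected component of its $\ZZ$-cover is then the $\ZZ$-cover of $H(\Delta)$. Apply (R2).
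\end{proof}

\section{Two vertices, one edge}\label{sec:two}

In this section $Q$ is a single arrow $s\to t$ whose label has dimension $1<\lambda<2$. We assume that $\Rep_\MC(Q)$ has finite type.

\subsection{The universal cover}

Regard $R$ as a category. By \cite[\S\S2--3]{BG}, there is a covering functor $\pi\colon\tilde R\to R$, where $\tilde R$ is locally bounded and locally representation-finite, and its Auslander--Reiten quiver has no oriented cycles. Being a covering functor means that $\pi$ induces bijections
\begin{equation}\label{eq:cover}
\bigoplus_{\pi y'=y}\tilde R(x',y')\cong R(\pi x',y),\qquad\bigoplus_{\pi x'=x}\tilde R(x',y')\cong R(x,\pi y').
\end{equation}
We do not need $\pi$ to be Galois.

Let $\AC$ and $\BC$ be the categories of finite-dimensional modules over the parts of $\tilde R$ above $s$ and $t$. The morphisms between these parts form a bimodule. It defines a functor $\AC\to\BC$ and a right adjoint, which we again call $F$ and $G$. An $\tilde R$-module is a morphism $FX\to Y$. We lift $d$ to the simple objects of $\AC$ and $\BC$ and extend it additively. The following properties hold.

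\begin{enumerate}
\item[(C1)] There are no cycles of nonzero non-isomorphisms between indecomposables. In particular, each indecomposable has endomorphism ring $\Bbbk$.
\item[(C2)] The functors $F$ and $G$ are exact. Thus $F$ preserves projectives and $G$ preserves injectives.
\item[(C3)] Arrows lift uniquely once either endpoint is lifted, and lifting preserves the lengths of indecomposable projectives. For simple $S,T\in\MC$, the multiplicity $[FS:T]$ is the sum of the $[F\tilde S:\tilde T]$ over all lifts of one of $S,T$, with a lift of the other fixed. The same holds for $[GT:S]$. Hence $F$ and $G$ are faithful and multiply $d$ by $\lambda$.
\item[(C4)] If $\MC$ is exact, then $\AC$ and $\BC$ are self-injective, and $d(\tp P)=d(\soc P)$ for each indecomposable projective $P$.
\end{enumerate}

Property (C1) restates the choice of $\tilde R$. By \eqref{eq:cover}, pulling back an indecomposable projective or injective gives the direct sum of those at the lifted vertices. This proves (C2) and (C4). The bijections \eqref{eq:cover} respect radicals and products with radicals. This proves (C3), because $[FS:T]$ and $[GT:S]$ are the dimensions of the $(S,T)$-components of $B_e/B_e\rr$ and $B_e/\rr B_e$.

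Passing to opposite categories exchanges $(\AC,F)$ and $(\BC,G)$. Each statement below therefore has a dual, which we use freely.

\subsection{Tests for finite type}

An object is \emph{thin} if no composition factor is repeated. Two objects are \emph{orthogonal} if there are no nonzero morphisms between them in either direction. If $\Hom(FX,Y)\ne0$, counting orbits gives
\begin{equation}\label{eq:count}
\langle FX,Y\rangle<\dim\End X+\dim\End Y.
\end{equation}
Here either endomorphism ring may be replaced by its image in the endomorphisms of $\Hom(FX,Y)$.

\begin{lem}\label{lem:tests}
\begin{enumerate}
\item If $X\in\AC$ and $Y\in\BC$ are indecomposable, then $\langle FX,Y\rangle\le1$, and $X$, $Y$, $FX$, $GY$ are thin.
\item Take a family of pairwise orthogonal indecomposables $X_i\in\AC$ and another such family $Y_j\in\BC$. Join $X_i$ to $Y_j$ when $\Hom(FX_i,Y_j)\ne0$. This graph contains no Euclidean graph.
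\item Fix an indecomposable $Y\in\BC$. Order the indecomposables $X$ with $\Hom(X,GY)\neq0$ by factorization of their maps to $GY$. This poset contains neither four incomparable elements nor three mutually incomparable chains of sizes $1,3,3$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (1) is \eqref{eq:count}. Taking $X$ projective or $Y$ injective shows that $GY$ and $FX$ are thin. So are $Y$ and $X$, by faithfulness. For (2), use the null root as multiplicities in \eqref{eq:count}.

For four incomparable elements, take their sum and $Y^{\oplus2}$. Then \eqref{eq:count} reads $8<4+4$. For the three chains, take the isolated element twice, the others once, and $Y^{\oplus4}$. Then it reads $32<16+16$.
\end{proof}

If $Y$ has simple top and simple socle and is not simple, its \emph{heart} is $\rad Y/\soc Y$.

\begin{lem}\label{lem:heart}
Let $Y\in\BC$ have simple top, simple socle and indecomposable heart $H$. Then $GH$ is uniserial.
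\end{lem}

\begin{proof}
By thinness, $Y$ and $H$ are orthogonal. For a composition factor $S$ of $GH$, let $X_S$ be the image of $P_S\to GY$. It lies in $G(\rad Y)$ and has nonzero maps to both $GY$ and $GH$. No two of the $X_S$ are orthogonal, since they would form a square with $Y$ and $H$ in Lemma \ref{lem:tests}(2). A nonzero map $X_{S'}\to X_S$ makes $S'$ a factor of $X_S$, so $X_{S'}\subseteq X_S$. Thus the $X_S$ form a chain. Their images are all the subobjects of $GH$ with simple top, so $GH$ is uniserial.
\end{proof}

\subsection{Projectives have length at most three}

For the rest of this section $\MC$ is exact. The proof of Lemma \ref{lem:noproj} then applies to $\AC$ and $\BC$. Their Nakayama functors $\nu$ are autoequivalences that preserve $d$ and send $P_T$ to $I_T$.

For simple $S$, the object $GFS$ contains $S$ and has $d(GFS)=\lambda^2d(S)>d(S)$. It follows, using duality, that
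\begin{equation}\label{eq:double}
\ell(GFX)\ge2\ell(X),\qquad\ell(FGY)\ge2\ell(Y).
\end{equation}

\begin{lem}\label{lem:shape}
Let $P\in\BC$ be an indecomposable projective.
\begin{enumerate}
\item $GP$ has at most three indecomposable summands. If two of them are non-simple, there is no third.
\item If $GP$ has an indecomposable summand of length at least $3$, its complement is zero or is indecomposable of length at most $2$.
\item If $\ell(P)\ge3$, then $GP$ is decomposable.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:tests}(1), each element of the poset of $P$ maps nontrivially to exactly one indecomposable summand $I$ of $GP$. Elements belonging to different summands are incomparable. Put $S=\soc I$. If $I$ is not simple, it contributes the chain $P_S\to S\to I$. This proves (1).

If $\ell(I)\ge3$, choose a vertical arrow $S^-\to S$. Then $S$ lies in the heart of $P_{S^-}$, since otherwise $P_{S^-}=I$ would have length $2$. So $I$ contributes the two incomparable elements $S$ and $P_{S^-}$. This proves (2).

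For (3), note that $P$ is a summand of $FGP$, with complement of length at least $3$ by \eqref{eq:double}. If $GP$ were indecomposable, this would contradict the dual of (2).
\end{proof}

\begin{lem}\label{lem:branch}
If two vertical arrows end at a simple object $T\in\BC$, then $S=GT$ is simple and $FP_S=P_T$.
\end{lem}

\begin{proof}
Let the arrows start at $T_1$ and $T_2$. Then $T$ lies in the heart of each $P_{T_i}$, and in its second radical layer. A map between $P_{T_1}$ and $P_{T_2}$ sends the radical into the square of the radical, so it kills the factor $T$. Hence $T,P_{T_1},P_{T_2}$ are incomparable in the poset of objects receiving a nonzero map from $P_T$.

If $S$ is a factor of $GT$, then $P_T$ is a summand of $FP_S$. By the dual of Lemma \ref{lem:tests}(3) there is no other summand. Then $FS$ is a nonzero quotient of $P_T$, so there is a horizontal arrow $S\to T$. Two different factors $S$ would give four arrows ending at $T$, contrary to (R1) and (C3).
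\end{proof}

\begin{lem}\label{lem:diamond}
Suppose that an indecomposable projective $P\in\BC$ has decomposable heart $H$. Then two vertical arrows end at $T=\tp P$, and $H=T_1\oplus T_2$ with $T_i$ simple. Moreover, $\lambda^2=2$ and $d(T_i)=d(T)$. Each $S_i=GT_i$ is simple, and $\ell(P_{S_i})=2$.
\end{lem}

\begin{proof}
Put $T'=\soc P$. The objects $I_{T'}=P$ and $I_T=\nu P$ have decomposable hearts, so two vertical arrows end at each of $T'$ and $T$. By Lemma \ref{lem:branch}, $S=GT$ and $S'=GT'$ are simple, $FP_S=P$, and $FP_{S'}=P_{T'}=\nu^{-1}P$.

The object $P_S$ is a summand of $GFP_S=GP$. By \eqref{eq:double} and Lemma \ref{lem:shape}(2), its length $c$ is at most $2$. Therefore
\[d(P)=\lambda d(P_S)=c\lambda d(S)=c\lambda^2d(T).\]
The same argument applies to $P_{T'}$. Since $d$ is $\nu$-invariant, $P_{S'}$ and $I_{S'}$ also have length $c$.

Both $P_S$ and $I_{S'}$ are summands of $GP$, and they are different. Otherwise $FS'$ would be a subobject of $P$ with top $T'$. It would then equal $T'$, although $d(FS')=\lambda^2d(T')$.

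If $c=1$, then $GP=S\oplus S'\oplus GH$ has at least four summands, which is impossible. So $c=2$, and Lemma \ref{lem:shape}(1) gives
\[GP=P_S\oplus I_{S'}=[S,S_1]\oplus[S_2,S'].\]
All four factors have $d$ equal to $\lambda d(T)$. Comparing with $d(GP)=\lambda d(P)$ gives $\lambda^2=2$. The object $GH$ has factors $S_1,S_2$, so $H=T_1\oplus T_2$ with $GT_i=S_i$ and $d(T_i)=d(T)$. Finally, $P_{S_1}=\nu^{-1}P_S$ and $P_{S_2}=I_{S'}$ have length $2$.
\end{proof}

We call a projective as in Lemma \ref{lem:diamond} a \emph{diamond}.

\begin{prop}\label{prop:three}
Every indecomposable projective in $\AC$ or $\BC$ has length at most $3$.
\end{prop}

\begin{proof}
By duality we consider only $P\in\BC$.

\emph{Step 1: indecomposable hearts.} Suppose that the heart $H$ of $P$ is indecomposable of length at least $2$. Use the notation in the proof of Lemma \ref{lem:heart}, and let $X_{S'}\subsetneq X_S$. Both $P_S$ and $X_{S'}$ map nontrivially to $GP$ and to $GH$, so they are not orthogonal. As $\Hom(P_S,X_{S'})=0$, the socle of $P_S$ is a factor of $X_{S'}$, and hence of $X_S$. By thinness, $X_S=P_S$ is injective.

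An indecomposable injective cannot properly contain another one. So the chain of the $X_S$ has just two members. Consequently $P=[T_0,T_1,T_2,T_3]$, the object $S=GT_1$ is simple, and $X_S\subseteq G(\rad P)$ is a summand of $GP$. Since $GP$ is thin, this decomposition passes to its quotients, and
\begin{equation}\label{eq:split}
G[T_0,T_1]=GT_0\oplus GT_1.
\end{equation}

Together with Lemma \ref{lem:diamond}, this shows that an indecomposable projective of length at least $4$ is a diamond or is uniserial of length $4$. For the uniserial $P$ above, $I_{T_2}$ contains $[T_0,T_1,T_2]$. The inclusion is proper because $P_{T_0}$ has length $4$. Hence $I_{T_2}$ is uniserial of length $4$, with heart $[T_0,T_1]$. Now \eqref{eq:split} contradicts Lemma \ref{lem:heart}.

\emph{Step 2: diamonds.} Let $P$ be a diamond, with notation as in Lemma \ref{lem:diamond}. We claim that each $P_{T_i}$ is a diamond. It contains $T'$ in its heart. If it is not a diamond, it has length $3$ by Step 1, so $d(P_{T_i})=3d(T)$. It is a summand of $FP_{S_i}$, and $d(FP_{S_i})=2\lambda d(S_i)=4d(T)$. So $FP_{S_i}$ has another summand $P_U$, with $d(P_U)\le d(T)$.

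The object $S_i$ is a factor of $GU$, whence $\lambda d(U)\ge d(S_i)=\lambda d(T)$. It follows that $P_U=U$ and $GU=S_i$. Then $S_i$ is projective, which contradicts $\ell(P_{S_i})=2$. This proves the claim.

Each $T_i$ is thus the end of two vertical arrows and of the horizontal arrow from $S_i$. Both receive an arrow from $T$. The separated quiver of $\tilde R$ therefore has a component with two vertices of degree at least $3$. By (C3), the separated quiver of $R$ is not a union of Dynkin quivers, contrary to (R1).
\end{proof}

\subsection{Blocks of Loewy length three}

\begin{thm}\label{thm:exact}
Let $Q$ be a single arrow with $1<\lambda<2$, let $\MC$ be exact, and suppose that $\Rep_\MC(Q)$ has finite type. Then $\MC$ is serial of Loewy length at most $3$. If a vertex has weight $3$, then its component is $3\ed1$ and $\lambda^2=3$.
\end{thm}

\begin{proof}
An indecomposable projective-injective of length at most $3$ is uniserial. So the first statement follows from Proposition \ref{prop:three} and (C3). In a self-injective serial block, all indecomposable projectives have the same length.

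By duality, consider a block $\BC'\subseteq\BC$ of Loewy length $3$. Its projectives are $P_j=[T_j,T_{j+1},T_{j+2}]$ for $j\in\ZZ$, and $d(T_j)=d(T_{j+2})$.

\emph{Step 1: no neighbouring block has Loewy length $2$.} Suppose that $\AC'$ is one. Write its projectives as $[S_i,S_{i+1}]$, and let $c$ be the common value of the $d(S_i)$. Write $FS_i=U_i\oplus W_i$, where $U_i$ is the part in $\BC'$.

By Lemma \ref{lem:noproj}, no $U_i$ has a projective summand. Applying $F$ to $[S_i,S_{i+1}]$ then shows that $U_{i+1}$ is the syzygy of $U_i$. So all $U_i$ are nonzero. By the dual of Lemma \ref{lem:shape}(2), they are indecomposable, and their lengths alternate between $1$ and $2$.

Let $U_i=T_j$, so that $U_{i+1}=[T_{j+1},T_{j+2}]$ and $U_{i+2}=T_{j+3}$. Since $d(FS_i)=\lambda c$ for all $i$, we have
\[d(W_i)-d(W_{i+1})=d(T_{j+1})>0.\]
The remaining part of $F[S_i,S_{i+1}]$ is an extension of $W_i$ by $W_{i+1}$. It is an indecomposable projective of length at most $2$. If its length is $2$, it cannot equal $W_i$, by Lemma \ref{lem:noproj}. Then $W_i$ and $W_{i+1}$ are its top and socle, contradicting the inequality.

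Hence $W_{i+1}=0$ and $W_i$ is a simple projective. The injective $GW_i$ contains $I_{S_i}$, so $\lambda d(T_{j+1})=\lambda d(W_i)\ge2c$. Replacing $i$ by $i+2$ gives $\lambda d(T_{j+2})=\lambda d(T_{j+4})\ge2c$. But then $\lambda^2c=\lambda d(U_{i+1})\ge4c$, a contradiction.

\emph{Step 2: no neighbouring block has Loewy length $3$.} Suppose that $\AC'$ is one. Let $G'$ be the part of $G$ landing in $\AC'$, and put $n_j=\ell(G'T_j)$. By Lemma \ref{lem:shape}(2), $n_j+n_{j+1}+n_{j+2}$ is $0$ or $3$. By Lemma \ref{lem:noproj}, $n_j\le2$. So this sum is always $3$, and $n_j$ has period $3$.

By Lemma \ref{lem:shape} and Step 1, $GP_j$ is the sum of $G'P_j$ and one simple projective. We may therefore number the $T_j$ so that $GT_j\ne G'T_j$ exactly when $3$ divides $j$.

Now $GT_{-1}$ and $GT_1$ are a nonzero quotient and a nonzero subobject of the uniserial object $G'P_{-1}$. Their lengths add up to at most $3$, and they have the same value of $d$. By (C4), both are simple. Hence all $n_j$ equal $1$. Applying (C4) to $G'P_0$ gives $d(GT_2)=d(G'T_0)<d(GT_0)$. This contradicts $d(T_0)=d(T_2)$.

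\emph{Step 3: the neighbours are leaves.} We now know that $GP_j$ is semisimple and projective. It has at most three summands, so each $K_j=GT_j$ is a simple projective. Write $FK_j=P_j\oplus V_j$. Then $d(V_j)=\lambda^2d(T_j)-d(P_j)$ has period $2$.

Suppose that $V_j\neq0$. Choose simple quotients $U$ of $V_j$ and $U'$ of $V_{j+2}$. Neither is a factor of $P_j$, since $FK_j$, $FK_{j+2}$ and $GP_j$ are thin. Apply Lemma \ref{lem:tests}(2) to the families
\[\{K_j,K_{j+1},K_{j+2}\},\qquad\{P_j,U,T_{j+1},U'\}.\]
The object $P_j$ is joined to all three members of the first family. These are joined to $U,T_{j+1},U'$ respectively. We get $\tilde E_6$, or a square if $U=U'$. This is impossible.

Thus $FK_j=P_j$, and $K_j\to T_j$ is a whole component. The equations $\lambda^2d(T_j)=2d(T_j)+d(T_{j+1})$ and $d(T_j)=d(T_{j+2})$ give $\lambda^2=3$. The conclusion descends to $R$ by (C3).
\end{proof}

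\section{The classification theorem}

We return to an arbitrary finite module category $\MC$ and a quiver $Q$ of Coxeter--Dynkin type with $h\ge4$. Finite type passes to subquivers of $Q$, and to $\MB$ in place of $\MC$.

\subsection{Plain blocks}

\begin{prop}\label{prop:plain}
Suppose that $\Rep_\MC(Q)$ has finite type, and let $R'$ be a plain block. Then its vertical blocks are serial, and its components appear in rows (1)--(3) of Table \ref{table}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ADE} and Proposition \ref{prop:plainmodel}, it suffices to show that the vertical blocks are serial, and that they satisfy $\rr^2=0$ when $h=4$.

Suppose first that all labels are invertible. Since $Q$ is a tree, $R\cong\Bbbk Q\ot\Lambda$, and $Q$ contains a subquiver of type $A_3$. The algebra $\Lambda/\rr^3$ is graded by path length. Unless $\Lambda$ is serial with $\rr^2=0$, the $\ZZ$-cover of $\Lambda/\rr^3$ has a quotient that is the path algebra of the Kronecker quiver or of a quiver of type $A_3$. This is excluded by (R2) and (R3).

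Now let $e\colon s\to t$ have a non-invertible label, and drop $e$ from the notation. Within $R'$, consider the matrix $N=([FS:T])_{T,S}=([GT:S])_{T,S}$. Let $E_s$ and $E_t$ be the matrices of vertical arrows at $s$ and $t$, with columns indexed by sources. The isomorphism $\Ext^1(FS,T)\cong\Ext^1(S,GT)$ gives $E_tN=NE_s$.

If $G^*$ is the right adjoint of $G$, then $\soc G^*S\cong FS$ by adjunction. Comparing $d$ gives $G^*S\cong FS$. Hence $\Ext^1(GT,S)\cong\Ext^1(T,FS)$, that is, $E_sN^{\mathsf T}=N^{\mathsf T}E_t$.

The symmetric non-negative matrix $E_s^{\mathsf T}E_s$ therefore commutes with $N^{\mathsf T}N$. The $\lambda^2$-eigenspace of the latter contains the strictly positive vector $d$. So the largest eigenvalue $\|E_s\|^2$ of the former is attained on that eigenspace. By (R1), all eigenvalues of $N^{\mathsf T}N+E_s^{\mathsf T}E_s$ are less than $4$. Thus
\[\|E_s\|^2<4-\lambda^2\le2.\]
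Each row and column of $E_s$ consequently has sum at most $1$, and the vertical blocks at $s$ are serial. The same holds at $t$ by duality. It holds at the other vertices because the other labels are invertible.

Finally, let $h=4$, so that $Q$ is a single arrow and the components have type $A_3$. By Lemma \ref{lem:squares}, each vertical block consists entirely of middle vertices or entirely of end vertices. The functors $F$ and $G$ do not increase Loewy length on $R'$, and every object is a subquotient of its image under $GF$ or $FG$. So if $\rr^2\ne0$ on some vertical block, then $\rr^2\neq0$ on a block of middle vertices. By duality, assume that this block lies at $t$. In the universal cover we obtain a uniserial object of length $3$ whose heart $T$ is a middle vertex. Then $GT$ is a sum of two simple objects, contrary to Lemma \ref{lem:heart}.
\end{proof}

\subsection{Splitting off the exact part}

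\begin{prop}\label{prop:split}
Suppose that $\Rep_\MC(Q)$ has finite type. If $(v,S)$ is not plain, then the summand of $\MB$ containing $S$ is a direct summand of $\MC$.
\end{prop}

\begin{proof}
We may replace $Q$ by its arrow with non-invertible label. Consider the module functor
\[Z=-\ot_{A/J}J/J^2\colon\MB\to\MB.\]
For $Y\in\MC$, multiplication gives a surjection $Z(Y/YJ)\to YJ/YJ^2$. It is an isomorphism when $Y$ is projective.

Suppose that $Z$ has no nonzero part starting or ending in the summand that contains $S$. Then every extension of simple objects that involves this summand lies in $\MB$. Its simple objects therefore form a union of blocks of $\MC$. Every $Y$ in those blocks has $YJ=YJ^2$, so $YJ=0$, and we are done.

Assume, then, that there is a nonzero part $Z'\colon\MB_i\to\MB_j$, with $S$ in $\MB_i$ or $\MB_j$. We derive a contradiction. Both $Z'$ and its right adjoint $Z'^*$ are exact module functors. By Lemma \ref{lem:d}(1), they multiply $d$ by positive constants. Let $\beta$ be the product of these constants.

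\emph{Step 1: $\lambda^2+\beta<4$.} Let $X$ be a projective of $\MB_i$, and let $\hat X$ be its projective cover in $\MC$ modulo $J^2$. Then $\hat X/\hat XJ=X$ and $\hat XJ=ZX$. Given a surjection $u\colon Z'X\to Y$, let $X_u$ be the quotient of $\hat X$ by the kernel of $ZX\to Z'X\to Y$. We have $X_u/X_uJ=X$ and $X_uJ=Y$, and $u$ is recovered from the multiplication map.

A morphism $f\colon FX\to Y'$ now gives a representation $FX_u\to FX\to Y'$. Isomorphic representations come from pairs $(u,f)$ in the same orbit of $\Aut X\times\Aut Y\times\Aut Y'$. Take $X=P^{\oplus2}$, $Y=Z'P$ and $Y'=FP$, where $P$ is a nonzero projective of $\MB_i$. The surjections form a nonempty open set, so counting orbits gives
\[\langle FP,FP\rangle+\langle Z'P,Z'P\rangle<4\langle P,P\rangle.\]
By Lemma \ref{lem:real} we may substitute $P=r_i$. This yields $\lambda^2+\beta<4$.

\emph{Step 2: $Z'$ is an equivalence.} We have $\beta<2$. The unit $X\to Z'^*Z'X$ is injective because $Z'$ is exact and faithful. Take $X$ simple with $d(X)$ minimal in $\MB_i$. The cokernel has $d$ equal to $(\beta-1)d(X)<d(X)$, so it vanishes and $\beta=1$. Comparing $d$ now shows that the unit and counit are always isomorphisms.

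\emph{Step 3: the shape of the block.} We also have $\lambda^2<3$. Apply Theorem \ref{thm:exact} and Proposition \ref{prop:mixed} to $\MB$. The non-plain block containing $(v,S)$ has even $h<6$. So $h=4$, and its components are $2\ed1$, with weights taken in $\MB$. By duality, assume that weight $2$ occurs at $t$.

Call a simple object $T$ \emph{special} if $(t,T)$ has weight $2$ in a component $2\ed1$ of $\check Q_{\MB}$. Then $GT$ is a simple projective of $\MB$ and $FGT=[T,\sigma T]$, where $\sigma$ permutes the special objects. The equivalence $Z'$ commutes with $F$ and $G$. Thus there is a special $T\in\MB_i$, and $Z'T$ is special as well. The construction of Step 1, with $X=GT$ and $u$ the identity, gives a non-split extension of $GT$ by $GZ'T$ in $\MC$.

Pass to the universal cover for $\MC$, and call the lifts of special objects special. By (C3), it remains true that $GT$ is simple and $FGT=[T,\sigma T]$ with $\sigma T$ special. Every special object is of the form $\sigma T$, again by (C3). There is also a non-split object $[GT,GU]\in\AC$ with $T$ and $U$ special. Note that $G[T,\sigma T]\to GT$ splits, by a triangle identity.

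\emph{Step 4: the only vertical arrows between special objects are $T\to\sigma T$.} Suppose that $T\to U$ is another one. Choose a special $U^-$ with $\sigma U^-=U$. Let $W$ be the indecomposable object of Loewy length $2$ given by the zigzag
\[U^-\longrightarrow U\longleftarrow T\longrightarrow\sigma T.\]
It is thin, so these four simple objects are distinct. It is orthogonal to $W'=[T,U]$.

The socle of $GW$ contains $GU$ and $G\sigma T$. It also contains $GU^-$, because $[U^-,U]\subseteq W$. The subobject of $W$ generated by $T$ is the fibre product of $W'$ and $[T,\sigma T]$ over $T$. The splitting noted in Step 3 therefore embeds $GW'$ in $GW$.

If $GW'$ is semisimple, then $GW$ has four distinct simple subobjects, contrary to Lemma \ref{lem:tests}(3). Otherwise take
\[X=GU^-\oplus G\sigma T\oplus GU\oplus GW',\qquad Y=W^{\oplus2}\oplus W'.\]
Both endomorphism rings have dimension $5$. Each of the four summands of $X$ maps nontrivially to $GW$, and the last two map nontrivially to $GW'$. So $\langle FX,Y\rangle\ge10$, contrary to \eqref{eq:count}.

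\emph{Step 5: conclusion.} Put $Y=F[GT,GU]$, for the non-split object from Step 3. It is thin, with the four special factors $T,\sigma T,U,\sigma U$. If $T'$ is one of them and $\Hom(Y,T')\ne0$, then $GT'=GT$ by adjunction, so $T'=T$. Thus $Y$ has simple top. By Step 4,
\[Y=[T,\sigma T,\sigma^2T,\sigma^3T].\]
Its heart is $[\sigma T,\sigma^2T]=FG\sigma T$, whose image under $G$ is decomposable. This contradicts Lemma \ref{lem:heart}.
\end{proof}

\subsection{The criterion for finite type}

\begin{thm}\label{thm:main}
Let $Q$ be of Coxeter--Dynkin type with Coxeter number $h\ge4$. Then $\Rep_\MC(Q)$ has finite type if and only if $\MC$ is serial and every component of $\check Q_\MC$ appears in Table \ref{table} for this $h$.
\end{thm}

\begin{proof}
Suppose that $\Rep_\MC(Q)$ has finite type, and let $R'$ be a block of $R$. If it is plain, apply Proposition \ref{prop:plain}. Otherwise $Q$ has a non-invertible label, and by Proposition \ref{prop:split} the vertical blocks of $R'$ lie in an exact direct summand of $\MC$. By Theorem \ref{thm:exact}, they are serial of weight at most $3$.

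If weight $3$ occurs, the non-invertible label has dimension $\sqrt3$. Then $Q$ is a single arrow, $h=6$, and all components in $R'$ appear in row (6). If weight $3$ does not occur, Proposition \ref{prop:mixed} and (R4) place the components in row (4) or (5).

Conversely, assume that $\MC$ is serial and that all components appear in the table. Let $R'$ be a block of $R$. There are three cases.

\emph{All weights in $R'$ are equal.} Its components appear in rows (1)--(3) and have Coxeter number $h$. So $R'$ is plain by Lemma \ref{lem:ADE}, and representation-finite by Proposition \ref{prop:plainmodel}.

\emph{Weight $3$ occurs.} Then $R'$ consists of one vertical block of weight $3$, with a pendant vertex of weight $1$ attached to each of its vertices. By duality, assume that the pendant vertices are sources. The functor $F_e$ sends them to the indecomposable projectives of the vertical block, which are therefore injective. So $R'$ is given by an oriented cycle whose paths of length $3$ vanish, together with pendant arrows subject to no further relations. Each connected component of its $\ZZ$-cover is the $\ZZ$-cover of $H(3\ed1)$. Apply (R2) and (R4).

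\emph{The weights are $1$ and $2$.} We show that all vertical blocks of $R'$ lie in $\MB$. This is clear for the simple ones. Suppose that a vertical block lies in $\MB$, and let a second block, of weight $2$, be joined to it by a horizontal arrow. Applying $F_e$ or $G_e$ to the projective-injectives of the first block produces an indecomposable projective-injective of the second that lies in $\MB$. It is not simple. So the intersection of the second block with $\MB$ has a non-simple self-injective block, whose quiver must contain an oriented cycle. As the second block is serial with $\rr^2=0$, it lies entirely in $\MB$. The claim follows by connectedness. Proposition \ref{prop:mixed} and (R4) now show that $R'$ is representation-finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
If $\MC$ is semisimple, then all components appear in row (1) by Lemma \ref{lem:ADE}, so the type is finite.

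For (1), suppose that $\MC$ is not semisimple and that the type is finite. Any connected subquiver of $Q$ with invertible labels then has a copy in $\check Q_\MC$ of constant weight greater than one. For $h\ge7$, only row (4) has a weight greater than one. It requires $h$ to be even and has no two adjacent vertices of such weight. This leaves only $I_2(2n)$. For $h\le6$, the graphs missing from the list are $A_5$ and $D_4$. They have $h=6$ and give at least four vertices of weight greater than one in a component, which the table excludes.

For (2), the exact module category $\MB$ is semisimple, so every vertex is plain. Apply Propositions \ref{prop:plain} and \ref{prop:plainmodel}.
\end{proof}

\subsection{Examples}\label{ss:examples}

Rows (1)--(3) already occur for $\FC=\mathrm{Vec}$. The following examples, all with $\MC=\FC$, realize the other rows and show that the Coxeter--Dynkin condition is not sufficient even for exact module categories.

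\begin{ex}
Let $\FC=\Ver_4$ in characteristic $2$ \cite{BEO}. Its simple objects are $\mathbf1$ and a self-dual projective $V$ of dimension $\sqrt2$, with $V\ot V=P_{\mathbf1}$ of length $2$. Give one arrow of $Q$ the label $V$ and the others the label $\mathbf1$.

In type $B_2$, both components are $2\ed1$. In type $B_3$, they are $2\ed1\ed1$ and $2\ed2\ed1$. So these two cases have finite type, whereas $B_n$ for $n\ge4$ and $F_4$ do not.
\end{ex}

\begin{ex}
Let $\FC$ be the mixed Verlinde category of \cite{STWZ,Dec} in characteristic $3$, with quantum characteristic $2$, whose indecomposable projectives are $T(1),\dots,T(4)$. The objects $T(1)$ and $T(3)$ are simple. The objects $T(2)=T(1)\ot T(1)$ and $T(4)=T(1)\ot T(3)$ are the projectives of a serial block of Loewy length $3$. A single arrow labelled by $T(1)$ has $h=6$ and four components $3\ed1$, so it has finite type.
\end{ex}

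\begin{ex}
Let $p$ be an odd prime and $n\ge2$. The generating object of the non-semisimple category $\Ver_{p^n}$ has dimension $2\cos(\pi/p^n)$ \cite{BEO}. A single arrow with this label is of Coxeter--Dynkin type $I_2(p^n)$. By Corollary \ref{cor:B}, it has infinitely many indecomposable representations in $\Ver_{p^n}$.
\end{ex}

\end{document}
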